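\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\htop}{h_{\textup{top}}}
\DeclareMathOperator{\mdim}{mdim}

\title[A Short Proof of the Entropy Bound]
{A Short Proof of the Entropy Bound for Mean Dimension of Open Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barak bounded the dimension of a join of finite open covers in terms of the
logarithm of the size of its smallest subcover, and deduced that a cover of
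positive mean dimension has positive entropy. We give a short elementary
proof of this inequality. We write down a refinement by sliding a threshold,
and estimate its order by exchanging random thresholds for random signs, one
at a time. No volume estimates, nets, retractions or dimension theory are
used. The resulting bound is somewhat stronger: in its dynamical form, the
fourth power of the cardinality of the cover becomes a third power, and this
exponent cannot be lowered.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Topological entropy counts the orbit segments of a dynamical system, while
Gromov's mean dimension~\cite{Gromov} counts the real parameters needed to
describe them. By a theorem of Lindenstrauss and Weiss~\cite{LW}, a system
of positive mean dimension has infinite entropy. This note concerns the
relation between the two quantities when a single open cover is fixed.

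Let $X$ be a nonempty compact metrizable space. The \emph{order} of a finite
open cover of $X$ is one less than the largest number of its members having
a common point. A cover \emph{refines} $\cU$ if each of its members lies
inside a member of $\cU$. We write $\cD(\cU)$ for the least order of a
finite open cover refining $\cU$, and $\cN(\cU)$ for the least size of a
subcover of $\cU$. The \emph{join} $\bigvee_i\cU_i$ consists of the sets
$\bigcap_iU_i$ with $U_i\in\cU_i$. For a homeomorphism $T$ of $X$, put
$\cU_0^{n-1}=\bigvee_{i=0}^{n-1}T^{-i}\cU$. The mean dimension and the
entropy of $\cU$ are
\begin{align*}
\mdim(X,T,\cU)&=\lim_{n\to\infty}\frac{\cD(\cU_0^{n-1})}{n},\\
\htop(X,T,\cU)&=\lim_{n\to\infty}\frac{\log\cN(\cU_0^{n-1})}{n},
\end{align*}
where $\log$ is the natural logarithm.

Garc\'ia-Ramos and Gutman~\cite[Question~2.27]{GG} asked whether the first
quantity must vanish when the second does; a related question appears
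in~\cite[Question~1.3]{BL}. Barak~\cite[Theorem~1.3]{Barak} gave a positive
answer by proving inequality~\eqref{eq:barak} below. We reprove it in the
following sharper form.

\begin{Theorem}\label{thm:main}
Suppose that $\cW$ is the join of $n\geq1$ finite open covers
$\cU_0,\ldots,\cU_{n-1}$ of a nonempty compact metrizable space $X$. With
$m=\max_i|\cU_i|$ and $N=\sum_i|\cU_i|$, we have
\begin{equation}\label{eq:main}
\cD(\cW)^3\leq162\,m^2nN\log\cN(\cW).
\end{equation}
In particular,
\begin{equation}\label{eq:barak}
\cD(\cW)^3
\leq\frac{2\pi e^3+1}{\log2}\,m^2N^2\log\cN(\cW)
\leq\frac{2\pi e^3+1}{\log2}\,m^4n^2\log\cN(\cW).
\end{equation}
\end{Theorem}

For the iterates of one cover, this has the following consequence.

\begin{Corollary}\label{cor:dynamical}
For every homeomorphism $T$ of $X$ and every finite open cover $\cU$,
\[
\mdim(X,T,\cU)^3\leq162\,|\cU|^3\,\htop(X,T,\cU).
\]
\end{Corollary}

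The corresponding bound in~\cite{Barak} has $|\cU|^4$ in place of $|\cU|^3$.
In Section~\ref{sec:dynamical} we check that the improvement carries over to
amenable and sofic actions, and that no smaller power of $|\cU|$ is
possible.

Barak's proof maps $X$ into a polytope with $\cN(\cW)$ vertices and adapts
the compression argument of~\cite[Theorem~4.2]{LW}. A map into a skeleton of
the cube, built by radial retractions face by face, shows that the
$\cD(\cW)$-dimensional coordinate projections of the polytope cannot all
have small volume. Each volume is then bounded using Maurey's empirical
method and an estimate for Euclidean balls. Random thresholds and projected
volumes are also used by Zhang~\cite{Zhang}, who obtains a cubic inequality
in a setting that corresponds to two-element covers. In that setting Zhang
also proves, by a much longer argument, a bound of order
$\log(2\cN(\cW))\log(2n)$, which gives no information when $\cN(\cW)$ grows
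exponentially in $n$.

We keep two ideas from~\cite{Barak,LW}: the functions obtained from a
partition of unity for a minimal subcover, and the choice of a random
threshold for each function. The rest of the proof consists of two
observations. First, sliding all the thresholds together through a short
window produces a refinement of $\cW$, whose order is at most the largest
number of functions that lie in their windows at one point
(Lemma~\ref{lem:sliding}). Second, in this maximum the indicator of a random
window can be exchanged, at small expected cost, for a random multiple of
the function itself (Lemma~\ref{lem:exchange}). After all the exchanges the
expression is linear in the partition of unity, so only a maximum of
$\cN(\cW)$ sums of independent signs remains.

Both observations have classical models. The refinement comes from the
staircase triangulation of the cube~\cite{Kuhn}. Exchanging one term at a
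time under a supremum is how the contraction principle of Ledoux and
Talagrand is proved~\cite[Theorem~4.12]{LT}; here the randomness of the
window takes the place of their Lipschitz hypothesis. The last step is the
usual exponential bound for an expected maximum~\cite[Section~2.5]{BLM}.
None of these results is assumed: the proof of Theorem~\ref{thm:main} relies
only on partitions of unity and Jensen's inequality.

\section{A comparison bound for random thresholds}\label{sec:comparison}

Fix $0<p\leq1/2$, and let $\chi$ be the indicator function of the open
interval $(0,p)$. A \emph{random threshold} is a random variable distributed
uniformly on $[0,1)$. A \emph{sparse sign} is a random variable equal to $1$
with probability $p$, to $-1$ with probability $p$, and to $0$ otherwise.
The suprema below are bounded and lower semicontinuous in the thresholds, so
their expectations are defined.

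\begin{Lemma}\label{lem:exchange}
Let $h$ and $u$ be bounded real functions on a nonempty set $X$, let $q$ be
a random threshold, and let $\eps$ be a sparse sign. Then
\[
\E\sup_{x\in X}\Bigl(h(x)+\chi\bigl(u(x)-q\bigr)\Bigr)
\leq
3p+\E\sup_{x\in X}\Bigl(h(x)+\frac{\eps\,u(x)}{p}\Bigr).
\]
\end{Lemma}

\begin{proof}
Subtracting a constant from $h$, we may assume that $\sup h=0$. Let $\alpha$
and $\beta$ be the infimum and the supremum of $u$ on the set $\{h>-1\}$.

The supremum on the left is at most $1$. If it is positive, then some $x$
satisfies both $h(x)>-1$ and $0<u(x)-q<p$, so $\alpha-p<q<\beta$. Its
expectation is therefore at most $\beta-\alpha+p$.

The supremum on the right is at least $\beta/p-1$ when $\eps=1$, at least
$-\alpha/p-1$ when $\eps=-1$, and equal to $0$ when $\eps=0$. Its
expectation is therefore at least $\beta-\alpha-2p$.
\end{proof}

\begin{Corollary}\label{cor:comparison}
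Let $u_1,\ldots,u_N$ be bounded real functions on a nonempty set $X$. Let
$q_1,\ldots,q_N$ be random thresholds and $\eps_1,\ldots,\eps_N$ sparse
signs, all independent. Then
\[
\E\sup_{x\in X}\sum_{\ell=1}^N\chi\bigl(u_\ell(x)-q_\ell\bigr)
\leq
3pN+\frac1p\,\E\sup_{x\in X}\sum_{\ell=1}^N\eps_\ell u_\ell(x).
\]
\end{Corollary}

\begin{proof}
For $0\leq k\leq N$, put
\[
E_k=\E\sup_{x\in X}\Bigl(\sum_{\ell\leq k}\chi\bigl(u_\ell(x)-q_\ell\bigr)
+\sum_{\ell>k}\frac{\eps_\ell u_\ell(x)}{p}\Bigr).
\]
Given $k\geq1$, condition on all the variables except $q_k$ and $\eps_k$,
and apply Lemma~\ref{lem:exchange} with $u=u_k$ and with $h$ the sum of the
terms having $\ell\neq k$. This gives $E_k\leq3p+E_{k-1}$, and so
$E_N\leq3pN+E_0$.
\end{proof}

\section{The main estimate}\label{sec:main}

\subsection{Functions associated to a minimal subcover}

In the setting of Theorem~\ref{thm:main}, list the members of $\cU_i$ as
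$U_i^j$, $0\leq j<|\cU_i|$, and let $\Lambda$ be the set of all $N$ pairs
$(i,j)$. Put $M=\cN(\cW)$, and choose a set $A$ of $M$ sequences
$a=(a_0,\ldots,a_{n-1})$ for which the sets $W_a=\bigcap_iU_i^{a_i}$ cover
$X$. Take continuous functions $\varphi_a\geq0$, $a\in A$, with sum $1$ and
with $\varphi_a=0$ outside $W_a$. For $(i,j)\in\Lambda$, define
\[
u_{ij}=m\sum_{a\in A:\ a_i=j}\varphi_a .
\]
Apart from the factor $m$, these are the functions used in~\cite{Barak}.
They have three properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:support}
If $u_{ij}(x)>0$, then $x\in U_i^j$, since $W_a\subseteq U_i^j$ when
$a_i=j$.
\item\label{it:large}
For all $x$ and $i$ there is a $j$ with $u_{ij}(x)\geq1$, since
$\sum_ju_{ij}(x)=m$ and this sum has at most $m$ terms.
\item\label{it:linear}
For all $x$ and all real numbers $\eps_{ij}$,
\[
\sum_{(i,j)\in\Lambda}\eps_{ij}u_{ij}(x)
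=m\sum_{a\in A}\varphi_a(x)\sum_{i}\eps_{i,a_i}
\leq m\max_{a\in A}\sum_{i}\eps_{i,a_i}.
\]
\end{enumerate}

\subsection{The sliding argument}

\begin{Lemma}\label{lem:sliding}
For every $p>0$ and every $q\in[0,1)^\Lambda$,
\[
\cD(\cW)\leq
\max_{x\in X}\#\{\lambda\in\Lambda:0<u_\lambda(x)-q_\lambda<p\}.
\]
In particular, $\cD(\cW)\leq N$.
\end{Lemma}

\begin{proof}
Put $w_\lambda=u_\lambda-q_\lambda$ and
$\delta=\min(p,\,1-\max_\lambda q_\lambda)>0$. For $S\subseteq\Lambda$,
consider the open set
\[
V_S=\bigcup_{0<s<\delta}
\{x\in X:w_\lambda(x)>s\text{ for }\lambda\in S,\
w_\lambda(x)<s\text{ for }\lambda\notin S\}.
\]
Fix $x$, and let $k$ be the number of indices $\lambda$ with
$0<w_\lambda(x)<\delta$. Deleting these values from $(0,\delta)$ leaves at
least one and at most $k+1$ intervals. The set $\{\lambda:w_\lambda(x)>s\}$
is constant as $s$ runs over any one of them, and the sets so obtained are
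exactly the $S$ with $x\in V_S$. Hence the nonempty $V_S$ form an open cover
whose order is at most the stated maximum.

To see that this cover refines $\cW$, let $x\in V_S$. By~\ref{it:large}, for
each $i$ there is a $j_i$ with $u_{i,j_i}(x)\geq1$. Then
$w_{i,j_i}(x)\geq\delta$, which forces $(i,j_i)\in S$. Consequently
$u_{i,j_i}\geq w_{i,j_i}>0$ on all of $V_S$, and~\ref{it:support} gives
$V_S\subseteq\bigcap_iU_i^{j_i}\in\cW$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $d=\cD(\cW)$ is positive. Put
\[
p=\frac{d}{9N},\qquad t=\frac{d}{6mn}.
\]
Both numbers lie in $(0,1/2]$, because $d\leq N\leq mn$. Take independent
random thresholds $q_\lambda$ and sparse signs $\eps_\lambda$,
$\lambda\in\Lambda$, and write $Z_a=\sum_i\eps_{i,a_i}$ for $a\in A$.
Averaging Lemma~\ref{lem:sliding} over $q$, and then applying
Corollary~\ref{cor:comparison} and~\ref{it:linear}, we get
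\begin{equation}\label{eq:reduction}
d\leq\E\sup_{x\in X}\sum_{\lambda\in\Lambda}
\chi\bigl(u_\lambda(x)-q_\lambda\bigr)
\leq3pN+\frac mp\,\E\max_{a\in A}Z_a .
\end{equation}
Each $Z_a$ is a sum of $n$ independent sparse signs. Since $0<t\leq1$, we
have $\E e^{t\eps_\lambda}=1+2p(\cosh t-1)\leq1+2pt^2\leq e^{2pt^2}$. By
Jensen's inequality,
\[
\E\max_{a\in A}Z_a
\leq\frac1t\log\sum_{a\in A}\E e^{tZ_a}
\leq2npt+\frac{\log M}{t}.
\]
Substituting this in~\eqref{eq:reduction} yields
\[
d\leq3pN+2mnt+\frac{m\log M}{pt}
=\frac d3+\frac d3+\frac{54\,m^2nN\log M}{d^2},
\]
which rearranges to~\eqref{eq:main}. Finally, \eqref{eq:barak} follows
because $n\leq N\leq mn$ and $(2\pi e^3+1)/\log2>183$.
\end{proof}

\section{Dynamical consequences}\label{sec:dynamical}

We pass to dynamics in the same way as~\cite[Section~4]{Barak}. If $\cW$ is
a join of $n$ open covers with at most $r$ members each,
then~\eqref{eq:main} gives
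\begin{equation}\label{eq:normalized}
\Bigl(\frac{\cD(\cW)}{n}\Bigr)^3\leq162\,r^3\,\frac{\log\cN(\cW)}{n}.
\end{equation}

\subsection{Classical and amenable actions}

\begin{proof}[Proof of Corollary~\ref{cor:dynamical}]
Use~\eqref{eq:normalized} with $\cW=\cU_0^{n-1}$ and $r=|\cU|$, and pass to
the limit.
\end{proof}

For an action of a countable amenable group, take instead
$\cW=\bigvee_{g\in F}g^{-1}\cU$ and $n=|F|$. Along a F\o lner sequence of
sets $F$, the two quotients in~\eqref{eq:normalized} tend to the mean
dimension and the entropy of $\cU$, so the same bound holds.

\begin{Remark}\label{rem:sharp}
The factor $162\,|\cU|^3$ in Corollary~\ref{cor:dynamical} cannot be
replaced by $C|\cU|^\gamma$ with $\gamma<3$, for any constant $C$. Let
$m\geq2$, and triangulate $Q=[0,1]^{m-1}$ by simplices of diameter less than
$1/2$. For $0\leq j<m$, let $U^j$ be the union of the open stars, in the
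barycentric subdivision, of the barycenters of the $j$-dimensional
simplices. The sets $U^j$ cover $Q$, and each is a finite disjoint union of
open sets of diameter less than $1$. Let $T$ be the shift on
$X=Q^{\mathbb Z}$, and let $\cU$ consist of the $m$ sets $\{x:x_0\in U^j\}$.
Clearly $\htop(X,T,\cU)\leq\log m$.

Restrict any finite open refinement of $\cU_0^{n-1}$ to a copy of $Q^n$ by
fixing the coordinates outside $\{0,\ldots,n-1\}$. Each member lies in a
product $U^{j_0}\times\cdots\times U^{j_{n-1}}$, so it splits into finitely
many disjoint open pieces, none of which meets two opposite facets of $Q^n$.
Splitting does not increase the order. Lebesgue's covering theorem
(see~\cite[Lemma~3.2]{LW}) says that a finite open cover of $[0,1]^k$ with
no member meeting two opposite facets has order at least $k$. Hence
$\cD(\cU_0^{n-1})\geq n(m-1)$ and $\mdim(X,T,\cU)\geq m-1$. For $\gamma<3$,
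the inequality $(m-1)^3\leq Cm^\gamma\log m$ fails when $m$ is large.
\end{Remark}

\subsection{The sofic case}

Let $Y\subseteq X^n$ be closed and nonempty, and let $\cW$ be the
restriction to $Y$ of the product cover $\cU\times\cdots\times\cU$. This is
a join of $n$ covers of $Y$, one for each coordinate,
so~\eqref{eq:normalized} holds with $r=|\cU|$.

For an action of a countable group $G$ with sofic approximation $\Sigma$,
the invariants $\mdim_\Sigma(X,G,\cU)$ and $h_\Sigma(X,G,\cU)$ are defined
from the two quotients in~\eqref{eq:normalized}, with $Y$ a space of
approximately equivariant maps and with both quotients read as $-\infty$
when $Y$ is empty~\cite{Li,GG}. One takes the upper limit along $\Sigma$,
and then the infimum over the parameters of approximate equivariance. These
operations preserve inequalities and commute with cubing, where
$(-\infty)^3=-\infty$. Therefore
\[
\mdim_\Sigma(X,G,\cU)^3\leq162\,|\cU|^3\,h_\Sigma(X,G,\cU).
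\]

\end{document}
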